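\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\Prb}{{\sf Pr}}
\newcommand{\E}{{\sf E}}
\newcommand{\Var}{{\sf Var}}
\newcommand{\pto}{\stackrel{{\sf P}}\to}
\newcommand{\oP}{o_{{\sf P}}}
\newcommand{\OP}{O_{{\sf P}}}

\title{Law of large numbers for the maximum number of extensions in the random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximum degree of the binomial random graph exceeds the expected degree by an asymptotically deterministic amount. \v{S}ileikis and Warnke asked for which rooted graphs and which edge probabilities the same is true of the maximum number of extensions of a tuple of vertices. We give a necessary and sufficient condition for every rooted graph and every edge probability bounded away from $1$, including the sparse regimes where the maximum is much larger than the mean. There are only two obstructions: Gaussian fluctuations shared by all the tuples, and small subgraphs at their appearance threshold. For all trees and all strictly balanced rooted graphs the condition is fully explicit.
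\end{abstract}

\section{Introduction}

The maximum degree $\Delta_n$ of $G(n,p)$ was studied by Ivchenko~\cite{ivchenko} and Bollob\'as~\cite{bollobas}. Its excess over the expected degree is asymptotically deterministic, although the form of this excess depends on $p$.

\begin{theorem}[\cite{ivchenko,bollobas}; see also \cite{AGSW}]
Let $p$ be bounded away from $1$. Then
$$
\Delta_n-np=(1+\oP(1))\cdot
\begin{cases}
\sqrt{2np(1-p)\ln n}, & np\gg\ln n,\\[2pt]
\ln n\big/\ln\frac{\ln n}{np}, & 1\ll np\ll\ln n.
\end{cases}
$$
\end{theorem}

A degree is the simplest \emph{extension count}. Let $H$ be a graph with $h$ edges whose vertex set consists of an independent set $R$ of $r\ge1$ ordered \emph{roots} and a set $S$ of $s$ other vertices. An edge that meets $R$ is a \emph{root edge}. We assume that $(R,H)$ is \emph{grounded}, i.e.\ has a root edge. For an $r$-tuple $T$ of distinct vertices of $[n]$, a \emph{$T$-embedding} is an injection $\varphi:V(H)\to[n]$ that maps $R$ to $T$ in order. Put $E_\varphi=\varphi(E(H))$. For $G\sim G(n,p)$, let $X(T)=X_G(T)$ be the number of $T$-embeddings with $E_\varphi\subset G$, and let
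$$
\mu=\E X(T),\qquad M=M(G)=\max_T X_G(T).
$$
Extension counts underlie the zero-one law of Shelah and Spencer~\cite{SS}. Spencer~\cite{spencer} gave conditions under which all of them are asymptotically equal to $\mu$, and \v{S}ileikis and Warnke~\cite{SW} refined these conditions.

Much more is known about $M$ for special rooted graphs in regimes where $M\sim\mu$. Its limit distribution was found for common neighbours by Rodionov and Zhukovskii~\cite{RZ}, for cliques with one root by Isaev, Rodionov, Zhang and Zhukovskii~\cite{IRZZ}, and for symmetric extensions with constant $p$ by Vakhrushev and Zhukovskii~\cite{VZ}.

For general $(R,H)$ and $p$, even the first order of $M-\mu$ has not been understood. \v{S}ileikis and Warnke~\cite[Problem 2]{SW} asked the following question, noting that it is already of interest for strictly balanced rooted graphs.
\begin{center}
For which $(R,H)$ and $p=p(n)$ is there a sequence $a_n>0$ such that
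\end{center}
\begin{equation}\label{lln}
\frac{M-\mu}{a_n}\pto1\ ?
\end{equation}
Ara\'ujo, Griffiths, \v{S}ileikis and Warnke~\cite{AGSW} proved \eqref{lln} for trees with one root when $np(1-p)\gg\ln n$. In the range $1\ll np\ll\ln n$ they found the asymptotics of $M$ for paths and for spherically symmetric trees of height two. Already there, several large deviation mechanisms compete. They left other trees open, and asked for which rooted graphs and which $p$ one has $M/b_n\pto1$ for some sequence $b_n$. Benedikt and Zhukovskii~\cite{BZ} proved a general concentration theorem that gives the latter property for constant $p$ and for $p=n^{-\alpha}$ with irrational $\alpha\in(0,1)$. It does not cover the windows around rational exponents, where these mechanisms appear.

In this paper we give criteria for both properties for all $(R,H)$ and all $p$ bounded away from~$1$. Two examples show what can go wrong.

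a) $H$ is a $K_4$ joined to a single root by a path of length $4$, and $p=n^{-\alpha}$ with $3/5<\alpha<2/3$. All the counts $X(T)$ move together with the total number of copies of $K_4$. Its Gaussian fluctuations outweigh the differences between the tuples.

b) $H$ is a triangle with one root and a pendant edge at another vertex, and $p=n^{-5/6}$. Then $M/(np)$ is close to $4$ or to $2$, depending on whether $G$ has two triangles with a common vertex. Both cases have probability bounded away from $0$.

We prove that every failure of \eqref{lln} is of one of these two kinds.

\vspace{\baselineskip}

To state the result, put $\nu(F)=n^{v(F)}p^{e(F)}$ and $m(F)=\max_{F'\subset F}e(F')/v(F')$ for a graph $F$. Thus $n^{-1/m(F)}$ is the threshold for the appearance of $F$. A \emph{rooted subgraph} is a subgraph $J\subset H$ that contains $R$, and $\mu_J=n^{v(J)-r}p^{e(J)}$. Let
$$
\Phi=\min\{\mu_J:\ J\text{ has a root edge}\},\qquad
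\Psi=\min\{\nu(F):\ F\subset H,\ e(F)\ge1\},
$$
$$
\sigma=\mu/\sqrt\Phi,\qquad \tau=\mu/\sqrt\Psi .
$$
Here $\sigma$ measures the fluctuations caused by the edges at a given tuple, and $\tau$ measures the fluctuations of the average of $X(T)$ over all tuples. Let $\widehat M$ be a median of $M$. For a fixed graph $F$, let $G\cup F$ be $G$ with a copy of $F$ added on fixed vertices. Consider three conditions:
\begin{itemize}
\item[(A)] $\Psi\to\infty$, i.e.\ $G$ contains $H$ with high probability (whp);
\item[(B)] for every graph $F$, $M(G\cup F)=(1+\oP(1))M(G)$ along every subsequence on which $p\asymp n^{-1/m(F)}$;
\item[(C)] $\widehat M-\mu\gg\tau$.
\end{itemize}
Call $(R,H)$ \emph{degenerate} if the maximum of $e(J)/(v(J)-r)$ over rooted subgraphs $J\ne R$ is attained both by some $J$ with a root edge and by some $J$ without one.

\begin{theorem}\label{th:main}
Let $(R,H)$ be grounded and let $p=p(n)>0$ be bounded away from $1$.
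\begin{enumerate}
\item There is $b_n>0$ with $M/b_n\pto1$ if and only if {\rm(A)} and {\rm(B)} hold.
\item There is $a_n>0$ satisfying \eqref{lln} if and only if {\rm(A)}, {\rm(B)} and {\rm(C)} hold.
\item Assume {\rm(A)} and {\rm(B)}. If
\begin{equation}\label{explicit}
\Phi=o(\Psi\ln n),
\end{equation}
then {\rm(C)} holds. Conversely, {\rm(C)} implies \eqref{explicit} whenever $(R,H)$ is not degenerate or $\Phi\ge(\ln n)^{2s+1}$.
\end{enumerate}
\end{theorem}

Condition (B) is vacuous unless $p\asymp n^{-\alpha}$ along a subsequence for some rational $\alpha>0$. For all other $p$ and all non-degenerate rooted graphs, \eqref{lln} therefore holds exactly when $\Psi\to\infty$ and $\Phi=o(\Psi\ln n)$. This includes every window $p=n^{-\alpha}\omega^{\pm1}$ with $\omega\to\infty$, $\omega=n^{o(1)}$.

At rational exponents, (B) almost always reduces to a finite check. Put $\delta(F)=v(F)-\alpha e(F)$. Call $\alpha>0$ \emph{regular} if $\delta$ has a unique minimiser $J_\alpha$ among the rooted subgraphs of $H$. For such $\alpha$, let $\kappa^-(\alpha)$ and $\kappa^+(\alpha)$ be the largest values of the maximum extension count of $(R,J_\alpha)$ over finite graphs $F$ with $m(F)<1/\alpha$ and with $m(F)\le1/\alpha$, respectively.

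\begin{theorem}\label{th:rational}
All but at most $s$ values of $\alpha>0$ are regular. Let $p\asymp n^{-\alpha}$ and assume {\rm(A)}. If $\Phi\to\infty$, then {\rm(B)} holds. If $\alpha$ is regular, then $\kappa^\pm(\alpha)$ are finite, and {\rm(B)} holds if and only if $\kappa^-(\alpha)=\kappa^+(\alpha)$.
\end{theorem}

Let us describe the method. We do not determine which mechanism produces the maximum, and so we get no closed formula for $a_n\sim\widehat M-\mu$. Instead we resample every pair of vertices with a small probability $t$. We show that $M$ then drops on average by only $O(t)\cdot(M-\mu)$, up to negligible terms. A Gaussian fluctuation would change by order $\sqrt t$, so $M-\mu$ has no Gaussian component at its own scale. A Fourier expansion shows that the only remaining source of randomness is the presence of subgraphs at their threshold.

The reduction to small subgraphs follows the idea of Friedgut's sharp threshold theorem~\cite{friedgut} and uses Janson's orthogonal decomposition~\cite{janson}. For part 1 of Theorem~\ref{th:main} one could use Friedgut's theorem itself. Part 2 concerns a finer scale, since changing $p$ by a factor $1+t$ may change $M$ by much more than $M-\mu$. The main step is to show that the extensions of \emph{every} tuple differ from those of a typical tuple in few members. We do this by applying Talagrand's inequality~\cite{talagrand} to the edges at the tuple, conditionally on the rest of the graph.

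\vspace{\baselineskip}

For the two classes singled out in \cite{SW} and \cite{AGSW}, the answer is explicit for every $p$ bounded away from $1$. Recall that $(R,H)$ is \emph{strictly balanced} if $H$ is the only maximiser of $e(J)/(v(J)-r)$.

\begin{corol}\label{cor:sb}
Let $(R,H)$ be grounded and strictly balanced. Then \eqref{lln} holds for some $a_n>0$ if and only if $\Psi\to\infty$, $\Phi=o(\Psi\ln n)$, and there is no subsequence on which $p\asymp n^{-\alpha}$ with $\alpha>s/h$ and $\kappa^-(\alpha)<\kappa^+(\alpha)$.
\end{corol}

\begin{corol}\label{cor:tree}
Let $H$ be a tree with one root. Then \eqref{lln} holds for some $a_n>0$ if and only if $p\gg n^{-1-1/h}$ and there is no subsequence on which $p\asymp n^{-1-1/k}$ with an integer $k>h$. In particular, \eqref{lln} holds for every tree whenever $np=\Omega(1)$.
\end{corol}

Section~\ref{sc:pre} collects auxiliary estimates. Section~\ref{sc:stable} proves a concentration criterion for graph parameters. Theorem~\ref{th:main} is proved in Section~\ref{sc:proof}, and Theorem~\ref{th:rational} and the corollaries in Section~\ref{sc:rational}. Section~\ref{sc:further} lists what remains open.

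\section{Preliminaries}\label{sc:pre}

We identify graphs on $[n]$ with their edge sets. All our statements remain valid when $n$ runs over an infinite set of integers, so we may pass to subsequences. We use without comment Harris' inequality and the standard facts about thresholds for small subgraphs~\cite[Chapters 2 and 3]{JLR}. From the definitions,
\begin{equation}\label{basic}
\Phi\le np,\qquad \mu_J\ge\min\{\Phi,\Psi\}\quad\text{for every rooted subgraph }J\ne R.
\end{equation}
In particular, $\sigma\ge\mu/\sqrt n$.

Let $U$ be a graph on $k$ vertices of $[n]$ that include $T$. The \emph{overlap} of a $T$-embedding $\varphi$ with $U$ is the rooted subgraph formed by the vertices and edges that $\varphi$ maps into $U$. Choosing the images of the vertices one by one gives
\begin{equation}\label{overlap}
\sum_{\varphi\text{ with overlap }J}p^{|E_\varphi\setminus U|}=O(k^s\mu/\mu_J).
\end{equation}
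Together with \eqref{basic}, this yields the following bounds.

\begin{claim}\label{cl:pairs}
The sum of $p^{|E_\varphi\cup E_{\varphi'}|}$ over pairs of $T$-embeddings that share a root edge is $O(\sigma^2)$. The sum over pairs with $\varphi(S)\cap\varphi'(S)\ne\varnothing$ is $O(\sigma^2+\tau^2)$. In particular, $\Var X(T)=O(\sigma^2+\tau^2)$.
\end{claim}

The next claim is a standard moment bound (cf.~\cite{JOR}).

\begin{claim}\label{cl:complete}
Whp, for every rooted subgraph $J$ and every injection $\psi:V(J)\to[n]$, the number of injections $\varphi:V(H)\to[n]$ that extend $\psi$ and map $E(H)\setminus E(J)$ into $G$ is $O\big((\ln n)^s\mu/\min_{J'\supset J}\mu_{J'}\big)$.
\end{claim}

\begin{proof}
Let $k=\lceil\ln n\rceil$. Expand the $k$-th moment of this number and sum over $\varphi_1,\dots,\varphi_k$ in turn. At each step apply \eqref{overlap}, with $U$ the union of $\psi(J)$ and the previous copies. The moment is at most $(Ck^s\mu/\min_{J'\supset J}\mu_{J'})^k$. Markov's inequality and the union bound over $O(n^{r+s})$ pairs $(J,\psi)$ finish the proof.
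\end{proof}

Fix a graph $F$ and a tuple $T$. Classify the $T$-embeddings that lie in $G\cup F$ but not in $G$ by the edges of $H$ that they map into $F$ and by the images of these edges. There are $O(1)$ classes, so whp $M(G\cup F)-M(G)=O((\ln n)^s\mu/\min\{\Phi,\Psi\})$. If $p\asymp n^{-\alpha}$ and $\Phi,\Psi\to\infty$, then $\Phi$ and $\Psi$ grow as powers of $n$. Hence
\begin{equation}\label{plant}
M(G\cup F)-M(G)=o(\sigma+\tau)\ \text{ whp},\qquad\text{if }p\asymp n^{-\alpha}\text{ and }\Phi,\Psi\to\infty.
\end{equation}

We use the following immediate consequence of the convex distance inequality.

\begin{theorem}[M. Talagrand~\cite{talagrand}]\label{th:tal}
Let $\mathcal A,\mathcal B$ be families of subsets of a finite set, equipped with a product measure, and let $\lambda>0$. Suppose that for every $y\in\mathcal A$ there are weights $c_e\ge0$, $e\in y$, with $\sum c_e^2\le1$ and $\sum_{e\in y\setminus y'}c_e\ge\lambda$ for all $y'\in\mathcal B$. Then $\Prb(\mathcal A)\Prb(\mathcal B)\le\exp(-\lambda^2/4)$.
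\end{theorem}

The average $\overline X$ of $X(T)$ over all tuples is proportional to the number of copies of $H$ in $G$. It has mean $\mu$, and $M\ge\overline X$.

\begin{theorem}[A. Ruci\'nski~\cite{rucinski}; see also {\cite[Chapters 3 and 6]{JLR}}]\label{th:clt}
If $\Psi\to\infty$ and $p$ is bounded away from $1$, then $\overline X$ is asymptotically normal with variance $\Theta(\tau^2)$. In particular, $\overline X/\mu\pto1$.
\end{theorem}

Finally, put
$$
\beta=\min\{\mu,\ \sigma\sqrt{\ln n}\}.
$$
Under (A), condition \eqref{explicit} is equivalent to $\beta\gg\tau$. The following rough bounds are proved in the Appendix.

\begin{lemma}\label{lm:rough}
Assume {\rm(A)}.
\begin{enumerate}
\item If $\beta\gg\tau$, and $\Phi$ either is bounded or tends to infinity, then there is $c>0$ such that $\Prb(M-\mu\ge c\beta)\ge c$ for all large $n$.
\item If $\Phi\ge(\ln n)^{2s+1}$, then $(M-\mu)_+=\OP(\sigma\sqrt{\ln n}+\tau)$.
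\end{enumerate}
\end{lemma}

\section{Concentration of stable parameters}\label{sc:stable}

For $t\in(0,1)$, let $G^t$ be obtained from $G$ by resampling each pair of vertices independently with probability $t$. A resampled pair becomes an edge with probability $p$. The pair $(G,G^t)$ is exchangeable.

\begin{lemma}\label{lm:stable}
Let $p$ be bounded away from $1$, and let $f=f_n$ be an isomorphism-invariant function from graphs on $[n]$ to $[0,1]$. Suppose that
\begin{enumerate}
\item there is $C$ such that $\limsup_n\E|f(G)-f(G^t)|\le Ct$ for every fixed $t\in(0,1)$;
\item for all graphs $F'\subset F$, $f(G\cup F')-f(G)\pto0$ along every subsequence on which $p\asymp n^{-1/m(F)}$.
\end{enumerate}
Then $\Var f(G)\to0$.
\end{lemma}

By a diagonal argument, we may assume in the proof that $\nu(F)$ has a limit in $[0,\infty]$ for every graph $F$. Put $\chi_e=(I(e\in G)-p)/\sqrt{p(1-p)}$ and $\chi_A=\prod_{e\in A}\chi_e$. For a nonempty graph $F$ without isolated vertices, let $\mathcal C_F$ be the set of its copies in $K_n$, and let $Z_F=|\mathcal C_F|^{-1/2}\sum_{A\in\mathcal C_F}\chi_A$. By invariance,
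$$
f=\E f+\sum_Fc_FZ_F,
$$
where the $Z_F$ are orthonormal. Write $\nabla g=g(G)-g(G^t)$. Since $\E(\chi_A(G^t)\mid G)=(1-t)^{|A|}\chi_A(G)$, we have
\begin{equation}\label{fourier}
\E(\nabla f)^2=2\sum_F\big(1-(1-t)^{e(F)}\big)c_F^2,\qquad
\E(\nabla f\,\nabla Z_F)=2\big(1-(1-t)^{e(F)}\big)c_F.
\end{equation}
The first identity and assumption 1 give $\sum_{e(F)\ge1/t}c_F^2\le Ct+o(1)$. As $t$ is arbitrary, it remains to prove that $c_F\to0$ for every fixed $F$.

\subsection{Graphs at or below the threshold}

Suppose that $\nu(F_0)$ is bounded for some nonempty subgraph $F_0\subset F$. If possible, choose $F_0$ with $\nu(F_0)\to0$. We may assume that $F_0$ has no isolated vertices. Fix a copy $A$ of $F$ and the corresponding copy $A_0\subset A$ of $F_0$, and put
$$
g(G)=\sum_{B\subset A_0}(-1)^{|A_0\setminus B|}f\big((G\setminus A_0)\cup B\big).
$$
Averaging over the pairs in $A_0$ gives
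$$
\E(f\chi_A)=(p(1-p))^{e(F_0)/2}\,\E(g\chi_{A\setminus A_0}).
$$
The function $g$ is invariant under the permutations of $[n]$ that fix each vertex of $A_0$. The orbit of $A\setminus A_0$ under these permutations has $\Omega(n^{v(F)-v(F_0)})$ elements. By Bessel's inequality, $|\E(g\chi_{A\setminus A_0})|=O(n^{-(v(F)-v(F_0))/2}\|g\|_2)$. Therefore
$$
|c_F|=|\mathcal C_F|^{1/2}|\E(f\chi_A)|=O\big(\nu(F_0)^{1/2}\|g\|_2\big).
$$
If $\nu(F_0)\to0$, we are done, since $g$ is bounded. Otherwise $\nu(F_0)\asymp1$ and $\nu$ is bounded away from $0$ on all subgraphs of $F_0$, so $p\asymp n^{-1/m(F_0)}$. Then $G\setminus A_0=G$ whp, and assumption 2 gives $\|g\|_2\to0$.

\subsection{Graphs above the threshold}

Now suppose that $\nu(F')\to\infty$ for every nonempty subgraph $F'\subset F$. We claim that
\begin{equation}\label{fourth}
\E(\nabla Z_F)^4\le C_Ft^2+o(1).
\end{equation}
Expand the left-hand side as $|\mathcal C_F|^{-2}\sum\E\prod_{i=1}^4\nabla\chi_{A_i}$, where the sum is over $A_1,\dots,A_4\in\mathcal C_F$. Let $U_j$ be the graph formed by the vertices and edges that lie in at least $j$ of the four copies. A term vanishes unless $U_1=U_2$. Since $\E|\chi_e|^j=O(p^{1-j/2})$ for $2\le j\le4$, every remaining term is $O(p^{e(U_1)-2e(F)})$. So the quadruples with a given intersection pattern contribute
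$$
O\big(\nu(U_1)/\nu(F)^2\big)=O\big((\nu(U_3)\nu(U_4))^{-1/2}\big),
$$
where we used $\nu(F)^4=\prod_{j=1}^4\nu(U_j)$. Also,
$$
\big(\nu(U_3)\nu(U_4)\big)^3=\nu(U_4)^2\prod_{i=1}^4\nu(U_3\cap A_i).
$$
All graphs on the right are subgraphs of copies of $F$. Hence the patterns with nonempty $U_3$ contribute $o(1)$.

If $U_3$ is empty, then every vertex and every edge is covered exactly twice. There are $O(n^{2v(F)})$ such quadruples, and for each of them
$$
\E\prod_{i=1}^4\nabla\chi_{A_i}=\sum_{x\in\{0,1\}^4}(-1)^{x_1+\dots+x_4}(1-t)^{\sum_{i<j}|A_i\cap A_j|\,I(x_i\ne x_j)},
$$
where $|A_i\cap A_j|$ counts common edges. The constant and linear terms of this polynomial in $t$ vanish, because each of their summands depends on at most two of the $x_i$. This proves \eqref{fourth}.

By the second identity in \eqref{fourier}, H\"older's inequality and $|\nabla f|\le1$,
$$
2t|c_F|\le(\E|\nabla f|)^{3/4}\big(\E(\nabla Z_F)^4\big)^{1/4}\le C_F't^{5/4}+o(1).
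$$
Letting $n\to\infty$ and then $t\to0$, we get $c_F\to0$. Lemma~\ref{lm:stable} is proved.

\section{Proof of the main result}\label{sc:proof}

We will apply Lemma~\ref{lm:stable} to a truncation of $M-\mu$. Sections~\ref{ss:typical} and~\ref{ss:resample} provide the estimate needed for its first assumption. There $t\in(0,1)$ is fixed, and the implicit constants depend only on $(R,H)$.

\subsection{Every tuple is close to a typical one}\label{ss:typical}

For a set $A$ of pairs, let $w_G(A)=\prod_{e\in A}(I(e\in G)+p)$. Then $\E w_G(A)=(2p)^{|A|}$ and $w_G(A)w_G(A')\le2^{|A\cap A'|}w_G(A\cup A')$. Moreover, $I(A\subset G)\le w_G(A)$, $\Prb(A\subset G^t\mid G)\le w_G(A)$, and
\begin{equation}\label{newedge}
\Prb(A\subset G^t\mid G)\le t\,w_G(A)\quad\text{if }A\not\subset G.
\end{equation}

Fix a tuple $T$, and let $\partial T$ be the set of pairs with exactly one vertex in $T$. For $e\in\partial T$, let $d_G(e)$ be the sum of $w_G(E_\varphi)$ over the $T$-embeddings with $e\in E_\varphi$. We measure how untypical $T$ is by
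$$
\xi_T(G)=\frac1{\sigma^2}\sum_{e\in G\cap\partial T}d_G(e)^2+\frac{(X_G(T)-\mu)^2+\E\big((X_{G^t}(T)-\mu)^2\mid G\big)}{(\sigma+\tau)^2}.
$$
This quantity depends only on $G-T$ and $G\cap\partial T$. Put
$$
\Lambda_T=1+\E(\xi_T(G)\mid G-T),\qquad\Lambda=\max_T\Lambda_T.
$$

\begin{claim}\label{cl:Lambda}
$\E\Lambda=O(1)$.
\end{claim}

\begin{proof}
Extend $G$ to $G_*\sim G(n+r,p)$ by a tuple $T_*$ of new vertices. Let $Q_1$ and $Q_2$ be the conditional expectations, given $G$, of $\sum w_{G_*}(E_\varphi\cup E_{\varphi'})$, where the sum is over pairs of $T_*$-embeddings that share a root edge and a non-root vertex, respectively. For $\theta\in\{0,t\}$, let $Y_\theta=\E(X_{G_*^\theta}(T_*)\mid G)$, where $G_*^0=G_*$. The mean of $X_{G_*}(T_*)$ is $\mu+O(\mu/n)=\mu+O(\sigma)$. So Claim~\ref{cl:pairs} and Jensen's inequality give
$$
\E Q_1=O(\sigma^2),\qquad\E Q_2+\E(Y_0-\mu)^2+\E(Y_t-\mu)^2=O(\sigma^2+\tau^2).
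$$

For any $T$, the $T$-embeddings correspond to the $T_*$-embeddings that avoid $T$. Given $G$, the edges from $T_*$ to $[n]\setminus T$ are distributed as $G\cap\partial T$ is given $G-T$. Therefore
$$
\E\Big(\sum_{e\in G\cap\partial T}d_G(e)^2\,\Big|\,G-T\Big)\le h2^hQ_1,\qquad\Var(X_{G^\theta}(T)\mid G-T)\le Q_2.
$$
For the second bound, note that the edges of $G^\theta$ are independent given $G-T$, so only pairs of embeddings with a common edge contribute. By the same correspondence and Jensen's inequality,
$$
0\le Y_\theta-\E(X_{G^\theta}(T)\mid G-T)\le\sum_{v\in T}\E\Big(\sum_{\varphi:\,v\in\varphi(S)}w_{G_*}(E_\varphi)\,\Big|\,G\Big)\le r\sqrt{2^hQ_2}.
$$
Thus, simultaneously for all $T$,
$$
\Lambda_T=O\Big(1+\frac{Q_1}{\sigma^2}+\frac{Q_2+(Y_0-\mu)^2+(Y_t-\mu)^2}{(\sigma+\tau)^2}\Big),
$$
and the right-hand side has bounded expectation.
\end{proof}

\begin{lemma}\label{lm:typical}
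Whp, for every $T$ there is a graph $G'$ that agrees with $G$ outside $\partial T$ and satisfies
$$
\xi_T(G')\le2\Lambda,\qquad\sum_{e\in G'\setminus G}d_{G'}(e)=O(\sigma\sqrt{\Lambda\ln n}).
$$
\end{lemma}

\begin{proof}
Fix $T$ and condition on $G-T$. For $y\subset\partial T$, let $G_y$ be the graph with $G\cap\partial T$ replaced by $y$. Let $\mathcal A=\{y:\xi_T(G_y)\le2\Lambda_T\}$. By Markov's inequality, $\Prb(\mathcal A)\ge1/2$.

For $y\in\mathcal A$, the weights $c_e=d_{G_y}(e)/(\sigma\sqrt{2\Lambda_T})$, $e\in y$, satisfy $\sum c_e^2\le1$. Put $\lambda=2\sqrt{(r+1)\ln n}$. Let $\mathcal B$ consist of all $y'$ such that $\sum_{e\in y\setminus y'}c_e\ge\lambda$ for every $y\in\mathcal A$, with the weights that belong to $y$. Theorem~\ref{th:tal} gives $\Prb(\mathcal B)\le2n^{-r-1}$. If $G\cap\partial T\notin\mathcal B$, then $G'=G_y$ is as required for some $y\in\mathcal A$. The union bound over $T$ finishes the proof.
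\end{proof}

\subsection{Stability of the maximum under resampling}\label{ss:resample}

Each extension has a resampled edge with probability at most $ht$. Therefore
\begin{equation}\label{trivial}
\E\big((M(G)-M(G^t))_+\mid G\big)\le htM(G).
\end{equation}
The next lemma replaces $M$ by $M-\mu$ on the right-hand side.

\begin{lemma}\label{lm:resample}
If $G$ satisfies the conclusion of Lemma~\ref{lm:typical}, then
$$
\E\big((M(G)-M(G^t))_+\mid G\big)\le ht(M(G)-\mu)_++O\Big(\sqrt\Lambda\,\big(t\sigma\sqrt{\ln n}+\sigma+\tau\big)\Big).
$$
\end{lemma}

\begin{proof}
Fix $G$, a tuple $T$ with $X_G(T)=M(G)$, and a graph $G'$ given by Lemma~\ref{lm:typical}. Put $L=\sum_{e\in G'\setminus G}d_{G'}(e)$. Resample the same pairs in $G$ and $G'$, with the same outcomes. We omit $T$ from the notation.

For a $T$-embedding $\varphi$, let $D_\varphi=I(E_\varphi\subset G)-I(E_\varphi\subset G^t)$, and define $D'_\varphi$ in the same way for $G'$. We show that $D_\varphi\le D'_\varphi+\zeta_\varphi$ for suitable $\zeta_\varphi\ge0$. There are three cases.

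\emph{Case 1: $E_\varphi$ meets $G'\setminus G$.} Then $D_\varphi\le0$, and we take $\zeta_\varphi=I(E_\varphi\not\subset G',\ E_\varphi\subset(G')^t)$. By \eqref{newedge}, the expectations of these $\zeta_\varphi$ sum to at most $tL$.

In the other two cases $E_\varphi\cap G'\subset G$, so $E_\varphi\subset(G')^t$ implies $E_\varphi\subset G^t$.

\emph{Case 2: $E_\varphi\subset G$ and $E_\varphi\not\subset G'$.} Then $D_\varphi-D'_\varphi\le1$, and both terms vanish if no pair of $E_\varphi$ is resampled. We let $\zeta_\varphi$ indicate that some pair of $E_\varphi$ is resampled, so $\E\zeta_\varphi\le ht$. At most $L$ embeddings lie in $G'$ but not in $G$. Hence the number of embeddings in this case is at most $X_G-X_{G'}+L$.

\emph{Case 3: all other $\varphi$.} Here $I(E_\varphi\subset G)=I(E_\varphi\subset G')$, so we take $\zeta_\varphi=0$.

Summing over $\varphi$, we get
$$
M(G)-M(G^t)\le X_G-X_{G^t}\le|X_{G'}-\mu|+|X_{(G')^t}-\mu|+\sum_\varphi\zeta_\varphi.
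$$
Since $\xi_T(G')\le2\Lambda$, each of the first two terms has expectation at most $\sqrt{2\Lambda}(\sigma+\tau)$. Finally,
$$
\E\sum_\varphi\zeta_\varphi\le tL+ht\big(M(G)-\mu+\sqrt{2\Lambda}(\sigma+\tau)+L\big),
$$
and $L=O(\sigma\sqrt{\Lambda\ln n})$.
\end{proof}

\subsection{The law of large numbers}

\begin{lemma}\label{lm:gap}
Assume {\rm(A)} and {\rm(B)}. Let $z=z(n)$ satisfy $z\gg\tau$ and $z=\Omega(\beta)$. Then, for every fixed $\eta\in(0,1]$,
$$
\min\big\{\Prb(M-\mu\le z),\ \Prb(M-\mu\ge(1+\eta)z)\big\}\to0.
$$
\end{lemma}

\begin{proof}
It suffices to show that $\Var f\to0$ for $f=\min\{1,(M-\mu-z)_+/(\eta z)\}$. We check the assumptions of Lemma~\ref{lm:stable}. First,
\begin{equation}\label{lip}
(f(G)-f(G^t))_+\le\frac4\eta\cdot\frac{(M(G)-M(G^t))_+}{\max\{z,\,M(G)-\mu\}}.
\end{equation}
If $M(G)-\mu\le4z$, this is the Lipschitz bound for $f$. Otherwise $f(G^t)<1$ forces $M$ to drop by more than $(M(G)-\mu)/2$.

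If $\Phi\le\ln n$, then $\mu=\beta=O(z)$. By \eqref{trivial}, the right-hand side of \eqref{lip} has expectation $O(t)$. If $\Phi>\ln n$, then $\sigma\sqrt{\ln n}=\beta=O(z)$ and $\sigma+\tau=o(z)$. By Lemmas~\ref{lm:typical} and~\ref{lm:resample} and Claim~\ref{cl:Lambda}, the left-hand side of \eqref{lip} has expectation $O(t)+o(1)$. The constants do not depend on $t$. By exchangeability, $\E|f(G)-f(G^t)|=2\E(f(G)-f(G^t))_+$, which gives assumption 1.

Now let $p\asymp n^{-1/m(F)}$. Since $f$ is increasing, it suffices to show that $f(G\cup F)-f(G)\pto0$. We may assume that $\Phi$ is bounded or tends to infinity. In the latter case $\sigma+\tau=O(z)$, and \eqref{plant} applies. In the former case $\mu=O(z)$. If $M(G)\ge\mu+2z$, then both values of $f$ equal $1$. Otherwise $M(G)=O(z)$, and (B) gives $M(G\cup F)-M(G)=\oP(z)$. This verifies assumption 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
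\emph{Necessity.} Suppose that $M/b_n\pto1$. Then $M>0$ whp, which gives (A). Let $p\asymp n^{-1/m(F)}$, and let $N_F$ be the number of copies of $F$ in $G$. The law of $G$ with a uniformly random copy of $F$ added has density $N_F/\E N_F$ with respect to the law of $G$. This density has bounded second moment. By the Cauchy--Schwarz inequality and symmetry, $M(G\cup F)/b_n\pto1$ as well. This gives (B).

If \eqref{lln} holds, then $M/(\mu+a_n)\pto1$, so (A) and (B) hold. Also $a_n\sim\widehat M-\mu$, and $\Prb(\overline X-\mu>2a_n)\to0$ because $\overline X\le M$. By Theorem~\ref{th:clt}, this forces $a_n\gg\tau$, which is (C).

\emph{Sufficiency.} Assume (A) and (B), and put $a=\widehat M-\mu$. We first show that
\begin{equation}\label{star}
\beta\gg\tau\quad\text{implies}\quad a=\Omega(\beta).
\end{equation}
Every subsequence has a further subsequence to which part 1 of Lemma~\ref{lm:rough} applies. Along it, Lemma~\ref{lm:gap} with $z=c\beta/2$ and $\eta=1$ shows that $M-\mu>c\beta/2$ whp. This proves \eqref{star}, and with it the first statement of part 3.

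Assume (C). Every subsequence has a further one on which $\beta\gg\tau$ or $\beta=O(\tau)$. So $a=\Omega(\beta)$ by \eqref{star} and (C). Apply Lemma~\ref{lm:gap} with $z=a$ and with $z=a/(1+\eta)$. Since $\widehat M$ is a median, whp
$$
a/(1+\eta)<M-\mu<(1+\eta)a.
$$
This proves \eqref{lln} with $a_n=a$, and completes part 2.

For part 1, we may assume that either (C) holds or $a\le C\tau$ for a constant $C$. In the first case $M/\widehat M\pto1$ by part 2. In the second case, apply Lemma~\ref{lm:gap} with $z=\varepsilon\mu$ and $\eta=1$, for any fixed $\varepsilon>0$. It shows that $M<(1+2\varepsilon)\mu$ whp. Since $M\ge\overline X$, we get $M/\mu\pto1$, and again $M/\widehat M\pto1$.

\emph{The converse in part 3.} Suppose that $\Phi=\Omega(\Psi\ln n)$ along a subsequence. If $\Phi\ge(\ln n)^{2s+1}$ infinitely often along it, then for these $n$ part 2 of Lemma~\ref{lm:rough} gives $a\le C\tau$. So (C) fails.

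Otherwise $1\ll\Psi\ll\Phi=n^{o(1)}$ along the subsequence. A subgraph $F\subset H$ with a root edge has $\nu(F)\ge n\Phi$. So $\Psi$ is attained by a subgraph of $H-R$, and $\Psi=\mu_J$ for a rooted subgraph $J$ without root edges. By \eqref{basic}, $\mu_{J'}\ge1$ for all rooted subgraphs $J'$. Hence any $J'\ne R$ with $\mu_{J'}=n^{o(1)}$ maximises $e(J')/(v(J')-r)$. This applies to $J$ and to the subgraph that attains $\Phi$. Thus $(R,H)$ is degenerate.
\end{proof}

\begin{remark}
The assumption that $(R,H)$ is grounded loses nothing. If $H$ has edges but no root edge, then $M$ is at most the number of embeddings of $H-R$ in $G$. Under {\rm(A)}, this number is asymptotically normal with mean $\mu+O(\mu/n)$ and standard deviation $\Omega(\mu/n)$. So $M<\mu$ with probability bounded away from $0$, and \eqref{lln} fails.
\end{remark}

\section{Rational exponents}\label{sc:rational}

Fix $\alpha>0$ and recall that $\delta(F)=v(F)-\alpha e(F)$. We use the standard bound for rigid extensions (cf.~\cite{SS}).

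\begin{claim}\label{cl:rigid}
Let $(R',H')$ be a rooted graph with $\delta(J)>\delta(H')$ for every rooted subgraph $J\ne H'$. There is a constant $D$ with the following property. If a graph has no subgraph with at most $D$ vertices and $\delta<0$, then the $(R',H')$-extensions of any tuple cover at most $D$ of its vertices. This applies to every graph $F$ with $m(F)\le1/\alpha$, and whp to $G$ when $p\asymp n^{-\alpha}$.
\end{claim}

\begin{proof}
Start from the tuple, which has $\delta=|R'|$, and add its extensions one at a time. Each extension that is not contained in the current union decreases $\delta$ by at least a constant $c>0$. After $\lfloor|R'|/c\rfloor+1$ such steps, $\delta$ is negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rational}]
Since $\delta(J\cap J')+\delta(J\cup J')=\delta(J)+\delta(J')$, the minimisers of $\delta$ are closed under intersection and union. So a non-regular $\alpha$ has two distinct nested minimisers, and these have different numbers of vertices. If $J$ and $J'$ are minimisers at $\alpha<\alpha'$ respectively, then $e(J')\ge e(J)$ and $v(J')-v(J)\ge\alpha(e(J')-e(J))\ge0$. Hence at most $s$ values of $\alpha$ are not regular.

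If $\Phi\to\infty$, then (B) follows from \eqref{plant}, since $\sigma+\tau=o(\mu)$ and $M\ge(1-\oP(1))\mu$.

Let $\alpha$ be regular, let $J=J_\alpha$, and let $M_J$ be the maximum extension count of $(R,J)$. The subgraph $J$ is induced, and $\mu_{J'}/\mu_J=n^{\Omega(1)}$ for all $J'\supsetneq J$. Under this condition, whp every injection of $V(J)$ into $[n]$ has $(1+o(1))\mu/\mu_J$ extensions to $H$; see~\cite{spencer} or~\cite[Theorem 4]{SW}. Thus
$$
M=(1+\oP(1))\,M_J\,\mu/\mu_J.
$$
By Claim~\ref{cl:rigid}, $\kappa^\pm(\alpha)$ are finite and are attained on graphs with at most $D$ vertices, and whp $\kappa^-\le M_J\le\kappa^+$. Every fixed graph with $m(F)\le1/\alpha$ appears with probability bounded away from $0$, so the same is true of the event $M_J=\kappa^+$. By Harris' inequality, with probability bounded away from $0$ no graph with at most $D$ vertices and $m(F)\ge1/\alpha$ appears. So the event $M_J=\kappa^-$ also has probability bounded away from $0$. Part 1 of Theorem~\ref{th:main} now shows that (B) holds exactly when $\kappa^-=\kappa^+$.
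\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sb}]
A strictly balanced rooted graph is not degenerate. If $p\asymp n^{-\alpha}$ with $\alpha<s/h$, then $\Phi\to\infty$. Every $\alpha>s/h$ is regular, with $J_\alpha=H$. It remains to verify (B) for $\alpha=s/h$. In this case $\delta(R)=\delta(H)=r$, and $\delta(J)>r$ for all other rooted subgraphs $J$.

Take any fixed number of copies of $H$ that share only the roots. Every nonempty subgraph of their union has $\delta>0$, because $H$ is grounded. So this union appears whp, and $M\pto\infty$.

Now fix $F$ and classify the embeddings that lie in $G\cup F$ but not in $G$ as in the proof of \eqref{plant}. In each of the $O(1)$ classes, the images of a set $R'\supsetneq R$ are fixed. Claim~\ref{cl:rigid} applies to $H$ rooted at $R'$, with the edges inside $R'$ deleted. Hence whp $M(G\cup F)-M(G)=O(1)$, and (B) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tree}]
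Condition (A) means $p\gg n^{-1-1/h}$. Under it, \eqref{explicit} holds: $\Phi\le np$, and either $np\le1$ or $\Psi\ge n$. It remains to examine (B) for $p\asymp n^{-\alpha}$.

If $\alpha<1$, then $\Phi\to\infty$. If $\alpha=1$, then every fixed tree appears whp, so $M\pto\infty$. The ball of radius $2s$ around a planted graph $F$ has $\OP(1)$ vertices. So $M(G\cup F)\le\max\{M(G),\OP(1)\}$, and (B) holds.

If $\alpha>1$, then $\alpha$ is regular with $J_\alpha=H$, and all graphs with $m(F)\le1/\alpha$ are forests. Thus $\kappa^-=\kappa^+$ unless $\alpha=1+1/k$ for an integer $k$, and $k>h$ by (A). In that case $\kappa^-$ and $\kappa^+$ are the maxima over trees with at most $k-1$ and at most $k$ edges. Take a tree that attains $\kappa^-$, and an embedding of $H$ at its best root. Attach a new leaf to the image of the neighbour of a non-root leaf of $H$. This increases the count, so $\kappa^+>\kappa^-$.
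\end{proof}

\section{Further questions}\label{sc:further}

Theorem~\ref{th:main} is an equivalence for all rooted graphs, but in two situations we have not reduced it to a finite computation. The first is condition (B) when $p\asymp n^{-\alpha}$ and $\alpha$ is one of the at most $s$ non-regular exponents. The second is condition (C) for degenerate rooted graphs in the window where $\Phi=\Omega(\Psi\ln n)$ and $\Phi<(\ln n)^{2s+1}$. We have also not treated $p\to1$.

It would be interesting to have a variational formula for $a_n$. The results of~\cite{AGSW} show that it must have several regimes already for trees of height two. Finally, when $M\gg\mu$, our argument does not determine the order of $M-\widehat M$. One may ask whether analogues of the limit laws of~\cite{VZ} hold in this range.

\section*{Appendix}

\subsection*{A. Proof of part 1 of Lemma~\ref{lm:rough}}

Let $J$ be a rooted subgraph with a root edge and $\mu_J=\Phi$.

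Suppose first that $\Phi$ is bounded, so that $\beta=\mu$ for large $n$. By Harris' inequality,
$$
\Prb(X(T)=0)\ge(1-p^{e(J)})^{n^{v(J)-r}}\ge\exp(-\Phi/(1-p))\ge c
$$
for some $c>0$. So, with probability at least $c/2$, at least a fraction $c/2$ of all tuples have $X(T)=0$. In this case $M\ge\overline X/(1-c/2)$, and Theorem~\ref{th:clt} finishes the proof.

Now let $\Phi\to\infty$. Put $L=\lfloor\min\{\Phi,\varepsilon\ln n\}\rfloor$, where the constant $\varepsilon>0$ is chosen below. Then $\sigma\sqrt L\asymp\beta\gg\sigma+\tau$. Fix $\lfloor n^{1/3}\rfloor$ disjoint tuples $T_i$. Let $V$ be the set of the remaining vertices and $G_0=G[V]$. Let $X_i\le X(T_i)$ count the extensions of $T_i$ with $\varphi(S)\subset V$. Given $G_0$, the $X_i$ are independent and identically distributed. So it suffices to find $c>0$ such that, with probability bounded away from $0$,
\begin{equation}\label{goal}
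\Prb(X_1\ge\mu+c\beta\mid G_0)\ge n^{-1/4}.
\end{equation}

Let $u\in S$ be an end of a root edge of $J$. Split $V$ into almost equal parts $V_1,\dots,V_L$. Write $X_1=\sum_jN_j$, where $N_j$ counts the extensions with $\varphi(u)\in V_j$. Put $W_j=N_j-\E(N_j\mid G_0)$ and $\rho=\sigma/\sqrt L$. We claim that
\begin{equation}\label{moments}
\E W_j^2=\Omega(\rho^2),\qquad\E W_j^4=O(\rho^4),
\end{equation}
with constants independent of $\varepsilon$.

The conditional covariance of the indicators of two embeddings is nonnegative, and it vanishes unless they share a root edge. If they share one, its expectation is at least $(1-p)p^{|E_\varphi\cup E_{\varphi'}|}$. The pairs that agree on $V(J)$ therefore contribute $\Omega(\mu^2/(L\Phi))$ to $\E W_j^2$. This is the first bound.

In the expansion of $\E W_j^4$, a quadruple of embeddings contributes only if each of them shares a root edge with another one. It then contributes at most $16p^{|E_{\varphi_1}\cup\dots\cup E_{\varphi_4}|}$. Order the four embeddings so that at least two of them share a root edge with an earlier one, and sum over them in turn. By \eqref{overlap}, each of these two gives a factor $O(\mu/\Phi)$.

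Each of the other two gives a factor $O(\mu/L)$. To see this, let $J'$ be its overlap with the earlier ones. If $u\in V(J')$, then $\mu_{J'}\ge\Phi\ge L$, because adding a root edge at $u$ does not increase $\mu_{J'}$. If $u\notin V(J')$, then there are only $O(n/L)$ choices for the image of $u$, and $\mu_{J'}\ge1$ by \eqref{basic}. Altogether $\E W_j^4=O(\mu^4/(\Phi L)^2)$, which proves \eqref{moments}.

Since $\E W_j=0$, H\"older's inequality and \eqref{moments} give $\E(W_j)_+=\frac12\E|W_j|=\Omega(\rho)$. By the Paley--Zygmund inequality, $\Prb(W_j\ge\gamma\rho)\ge\gamma$ for a constant $\gamma\in(0,1)$ independent of $\varepsilon$. Call $j$ \emph{good} if $\Prb(W_j\ge\gamma\rho\mid G_0)\ge\gamma/2$. Each $j$ is good with probability at least $\gamma/2$. So, with probability at least $\gamma/4$, there are at least $\gamma L/4$ good indices.

Next, $\E X_1=\mu-O(\mu n^{-2/3})=\mu-O(\sigma)$. By Claim~\ref{cl:pairs} and Markov's inequality, there is a constant $C$ such that, with probability at least $1-\gamma/8$,
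$$
\E(X_1\mid G_0)\ge\mu-C(\sigma+\tau),\qquad\Var(X_1\mid G_0)\le C^2\sigma^2.
$$
Fix $G_0$ with these two properties and with at least $\gamma L/4$ good indices. As covariances are nonnegative, the sum of $W_j$ over the indices that are not good has conditional variance at most $C^2\sigma^2$. So this sum is at least $-2C\sigma$ with conditional probability at least $3/4$.

This event and the events $W_j\ge\gamma\rho$ are increasing in the edges between $T_1$ and $V$. By Harris' inequality, with conditional probability at least $\frac34(\gamma/2)^L$,
$$
X_1\ge\mu+\gamma^2\sigma\sqrt L/4-3C(\sigma+\tau).
$$
For small enough $\varepsilon$, this gives \eqref{goal}.

\subsection*{B. Proof of part 2 of Lemma~\ref{lm:rough}}

Let $P(y)$ be a polynomial with nonnegative coefficients in the indicators of a random set $y$ with independent elements. Let $P_e(y)$ be the sum of its terms that involve $e$, and let $\widehat P$ be a median of $P$. For all $y,y'$ we have $P(y')\ge P(y)-\sum_{e\in y\setminus y'}P_e(y)$. Theorem~\ref{th:tal} with $\mathcal B=\{P\le\widehat P\}$ shows that, with probability at least $1-2\exp(-\lambda^2/4)$,
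\begin{equation}\label{selfnorm}
P\le\widehat P+\lambda\Big(\sum_eP_e^2\Big)^{1/2}.
\end{equation}

Take $\lambda=2\sqrt{(r+1)\ln n}$. For each $T$, condition on $G-T$ and apply \eqref{selfnorm} with $y=G\cap\partial T$ to the polynomials $X=X(T)$ and $Q=\sum_{e\in\partial T}X_e^2$. Whp both inequalities hold for all $T$. With $\Lambda$ as in Section~\ref{ss:typical} (for $t=1/2$, say), Markov's inequality bounds the conditional medians:
$$
\widehat X\le\mu+\sqrt{2\Lambda}(\sigma+\tau),\qquad\widehat Q\le2\Lambda\sigma^2.
$$

By Claim~\ref{cl:complete}, whp $X_e\le D$ for all $T$ and all $e\in\partial T$, where $D=O((\ln n)^s\mu/\Phi)$. The polynomial $Q$ counts pairs of extensions together with a common root edge. So $Q_e\le2hD^2$ and $\sum_eQ_e\le2hQ$. Thus \eqref{selfnorm} gives $Q\le2\Lambda\sigma^2+2h\lambda D\sqrt Q$.

Since $\Phi\ge(\ln n)^{2s+1}$, we have $\lambda D=O(\sigma)$, and so $Q=O(\Lambda\sigma^2)$. Now \eqref{selfnorm} for $X$ shows that whp, for all $T$,
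$$
X(T)\le\mu+O\big(\sqrt\Lambda\,(\sigma\sqrt{\ln n}+\tau)\big).
$$
By Claim~\ref{cl:Lambda}, $\Lambda=\OP(1)$, which completes the proof.

\begin{thebibliography}{99}

\bibitem{AGSW} P. Ara\'ujo, S. Griffiths, M. \v{S}ileikis, L. Warnke, \emph{Extreme local statistics in random graphs: maximum tree extension counts}, arXiv:2310.11661 (revised 2026).

\bibitem{BZ} M. Benedikt, M. Zhukovskii, \emph{A logical approach to concentration}, arXiv:2602.17752.

\bibitem{bollobas} B. Bollob\'as, \emph{The distribution of the maximum degree of a random graph}, Discrete Math. 32 (1980), 201--203.

\bibitem{friedgut} E. Friedgut, \emph{Sharp thresholds of graph properties, and the $k$-sat problem} (with an appendix by J. Bourgain), J. Amer. Math. Soc. 12 (1999), 1017--1054.

\bibitem{IRZZ} M. Isaev, I. Rodionov, R.-R. Zhang, M. Zhukovskii, \emph{Extremal independence in discrete random systems}, Ann. Inst. Henri Poincar\'e Probab. Stat. 60 (2024).

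\bibitem{ivchenko} G. I. Ivchenko, \emph{On the asymptotic behavior of degrees of vertices in a random graph}, Theory Probab. Appl. 18 (1973), 188--195.

\bibitem{janson} S. Janson, \emph{Orthogonal decompositions and functional limit theorems for random graph statistics}, Mem. Amer. Math. Soc. 111 (1994), no. 534.

\bibitem{JLR} S. Janson, T. \L uczak, A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{JOR} S. Janson, K. Oleszkiewicz, A. Ruci\'nski, \emph{Upper tails for subgraph counts in random graphs}, Israel J. Math. 142 (2004), 61--92.

\bibitem{RZ} I. Rodionov, M. Zhukovskii, \emph{The distribution of the maximum number of common neighbors in the random graph}, European J. Combin. 107 (2023).

\bibitem{rucinski} A. Ruci\'nski, \emph{When are small subgraphs of a random graph normally distributed?}, Probab. Theory Related Fields 78 (1988), 1--10.

\bibitem{SS} S. Shelah, J. Spencer, \emph{Zero-one laws for sparse random graphs}, J. Amer. Math. Soc. 1 (1988), 97--115.

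\bibitem{SW} M. \v{S}ileikis, L. Warnke, \emph{Counting extensions revisited}, Random Structures Algorithms 61 (2022), 3--30; arXiv:1911.03012.

\bibitem{spencer} J. Spencer, \emph{Counting extensions}, J. Combin. Theory Ser. A 55 (1990), 247--255.

\bibitem{talagrand} M. Talagrand, \emph{Concentration of measure and isoperimetric inequalities in product spaces}, Publ. Math. IH\'ES 81 (1995), 73--205.

\bibitem{VZ} S. Vakhrushev, M. Zhukovskii, \emph{Maximum number of symmetric extensions in the random graph}, arXiv:2306.06243.

\end{thebibliography}

\end{document}
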